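\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lessapprox}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{A Short Proof of the Random Chowla and Goldbach Theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

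\begin{document}

\begin{abstract}
We give a short elementary proof of the central limit theorem for $\sum_{n\le N}f(P(n))$, where $f$ is a Rademacher random multiplicative function and $P\in\Z[x]$ is a non-linear polynomial with a positive density of square-free values. We show that only $O(N^{k/2-1/2+\ep})$ non-trivial $k$-tuples of such values have a square product. This improves the saving $1/(40k)$ in Pylaiev's paucity estimate to $1/2$, for every $k$ and every degree. The proof rests on the divisor bound, the Cauchy--Schwarz inequality and the spacing of fractions. It uses neither martingales nor the Bombieri--Pila theorem.

The same count gives Pylaiev's central limit theorems of Goldbach type. In the Steinhaus case, the hypothesis of harmonic bounded variation is weakened to boundedness.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many conjectures about the M\"obius and Liouville functions predict that they cancel as random signs would. One way to test such a prediction is to choose the values at the primes at random and keep the multiplicativity. We work with two such random multiplicative functions (RMFs).
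\begin{itemize}
\item \textbf{Rademacher.} The $f(p)$ are independent uniform signs. We put $f(n)=\prod_{p\mid n}f(p)$ if the integer $n$ is square-free, whatever its sign, and $f(n)=0$ otherwise. Zero is not square-free.
\item \textbf{Steinhaus.} The $f(p)$ are independent and uniform on the unit circle $\T$, and $f$ is completely multiplicative.
\end{itemize}
Our purpose is to give short proofs of the theorems of Pylaiev \cite{Pyl} on these models.

\begin{remark}[Notation]
Throughout, $N$ is a large integer and $[N]=\{1,\dots,N\}$. We write $A\la B$ if $A\ll_\ep N^\ep B$ for every $\ep>0$. Implied constants may depend on the fixed polynomial or function under discussion, on the length of the tuples, and on the exponent in a hypothesis such as $m\le N^{O(1)}$. The \emph{divisor bound} says that a positive integer $m\le N^{O(1)}$ has $\la1$ ordered factorisations into a fixed number of factors. In particular $\tau(m)\la 1$, and $K^{\omega(m)}\la1$ for fixed $K$.
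\end{remark}

\subsection{The random Chowla problem}

Chowla \cite{Cho} conjectured that the Liouville function has mean zero along the values of any integer polynomial that is not a constant times a square. For a Steinhaus RMF and a polynomial $P$ with at least two distinct roots, Klurman--Shkredov--Xu \cite{KSX} proved a central limit theorem for $\sum_{n\le N}f(P(n))$, and Wang--Xu \cite{WX} evaluated all its even moments asymptotically. For a Rademacher RMF, Chinis--Shala \cite{CS} treated quadratics and products of distinct linear factors. The general case is due to de la Bret\`eche--Wang--Xu \cite[Theorem~1.1]{BWX} and, independently, to Pylaiev \cite[Theorem~1.4]{Pyl}.

\begin{thm}\label{thm:clt}
Let $P\in\Z[x]$ have degree at least $2$, and suppose that $P(n)$ is square-free for $(\kappa_P+o(1))N$ integers $n\in[N]$, where $\kappa_P>0$. If $f$ is a Rademacher RMF, then
\[
\frac{1}{\sqrt{\kappa_PN}}\sum_{n\le N}f(P(n))\xrightarrow{d}\mathcal N(0,1)\qquad(N\to\infty).
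\]
\end{thm}

The proofs in \cite{CS} and \cite{BWX} combine a fourth moment estimate with McLeish's martingale central limit theorem \cite{McL}. A footnote in \cite[\S1]{BWX} records that an observation of Pylaiev extends the argument of \cite{CS} to all $P$. The proof in \cite{Pyl} estimates every moment. It attaches a matrix of common divisors to each tuple with square product, discretises the sizes of the entries, proves an inequality for the resulting exponents, and improves on it in four situations. For general $P$, all these routes rely on the Bombieri--Pila theorem \cite{BP}.

We also estimate every moment. Call a tuple a \emph{pairing} if each element that occurs in it occurs exactly twice.

\begin{thm}\label{thm:count}
Let $P\in\Z[x]$ have degree $d\ge2$, and let $k\ge1$. Apart from pairings, there are
\[
O_{P,k,\ep}\bigl(N^{\frac k2-\frac12+\ep}\bigr)
\]
tuples $(x_1,\dots,x_k)\in[N]^k$ such that every $P(x_i)$ is square-free and $|P(x_1)\cdots P(x_k)|$ is a square.
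\end{thm}

A tuple with distinct values $P(x_i)$ is not a pairing. Theorem~\ref{thm:count} therefore contains \cite[Theorem~1.5]{Pyl}, where the exponent obtained is $\frac k2-\frac1{40k}+\ep$.

\begin{remark}[The method and its sources]
We fix one value $P(x_1)$, distribute its factors among the other values, and treat a large common divisor separately. This is the plan of Wang--Xu \cite[Corollary~2.4]{WX}; see also \cite{PWX}. In their Steinhaus equation, half of the variables determine the rest up to $N^\ep$ choices, which is no longer automatic for square products. Our substitute is Lemma~\ref{lem:sqrt}, which charges each variable only the square root of the size of its range. This removes the need for the matrix of common divisors and its analysis. The lemma is a counting variant of Bonami's hypercontractive inequality \cite{Bon}, and its proof is the induction familiar from inequalities of Loomis--Whitney type (see \cite{Fin}). The Bombieri--Pila theorem is replaced by Lemma~\ref{lem:gamma}, an application of the classical gap principle for rational approximations.
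\end{remark}

\subsection{The random Goldbach problem}

Motivated by Mangerel's work \cite{Man} on the signs of the Liouville function at $n$ and $N-n$, Pylaiev also studied the pairs $(f(n),f(N-n))$. Almost sure results for the same pairs appear in \cite{Tia}. The count behind Theorem~\ref{thm:count} applies here as well.

\begin{thm}\label{thm:steinhaus}
Let $F:\T^2\to\R$ be bounded and measurable, and let $U,V$ be independent and uniform on $\T$. Put
\begin{align*}
G(z,w)&=F(z,w)-\EE F(z,V)-\EE F(U,w)+\EE F(U,V),\\
C&=\Var G(U,V)+\Cov\bigl(G(U,V),G(V,U)\bigr).
\end{align*}
If $f$ is a Steinhaus RMF, then
\[
\frac1{\sqrt N}\Bigl(\sum_{n<N}F(f(n),f(N-n))-N\,\EE F(U,V)\Bigr)\xrightarrow{d}\mathcal N(0,C),
\]
where $\mathcal N(0,0)$ is the point mass at zero.
\end{thm}

This is proved in \cite[Theorem~1.8]{Pyl} for $F$ of harmonic bounded variation and $C>0$. Every such $F$ is bounded. We also recover \cite[Theorem~1.13]{Pyl}.

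\begin{thm}\label{thm:rademacher}
Let $S(N)$ count the $n\in[N-1]$ for which both $n$ and $N-n$ are square-free. If $f$ is a Rademacher RMF, then
\[
\frac1{\sqrt{2S(N)}}\sum_{n<N}f(n)f(N-n)\xrightarrow{d}\mathcal N(0,1).
\]
\end{thm}

\subsection{Outline of the paper}

Section~\ref{sec:chowla} contains the whole proof of Theorems~\ref{thm:clt} and~\ref{thm:count}. Sections~\ref{sec:steinhaus} and~\ref{sec:rademacher} reuse its Proposition~\ref{prop:main} to prove Theorems~\ref{thm:steinhaus} and~\ref{thm:rademacher}. The only deep result we quote is Harper's bound for the first moment of a Steinhaus sum. It is needed only for Theorem~\ref{thm:steinhaus}, where it plays the same part as in \cite{Pyl}.

\section{The Chowla problem for Rademacher random multiplicative functions}\label{sec:chowla}

Put
\[
\cI=\{x\in[N]:P(x)\text{ is square-free}\},\qquad a_x=|P(x)|.
\]
We first deduce the central limit theorem from the count.

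\begin{proof}[Proof of Theorem~\ref{thm:clt}]
Let $c_k$ be the $k$th moment of $\mathcal N(0,1)$, so that $c_k=(k-1)!!$ for even $k$ and $c_k=0$ for odd $k$. For $x_1,\dots,x_k\in\cI$, the expectation of $f(a_{x_1})\cdots f(a_{x_k})$ is $1$ if $a_{x_1}\cdots a_{x_k}$ is a square, and $0$ otherwise. There are $c_k|\cI|^{k/2}+O(N^{k/2-1})$ pairings in $\cI^k$, and each has a square product. By Theorem~\ref{thm:count},
\[
\EE\Bigl(\sum_{n\le N}f(P(n))\Bigr)^k=c_k|\cI|^{k/2}+O_\ep\bigl(N^{(k-1)/2+\ep}\bigr).
\]
Since $|\cI|\sim\kappa_PN$, the method of moments gives the result.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:count}}

We begin with two lemmas about the values of $P$. For $A\subseteq\cI$ and $g\ge1$, write $A(g)=\{x\in A:g\mid a_x\}$.

\begin{lem}\label{lem:basic}
The positive integers $(a_x)_{x\in\cI}$ have the following properties.
\begin{enumerate}
\item[(a)] We have $a_x\le N^{O(1)}$, and each value is taken $\la1$ times.
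\item[(b)] We have $|\cI(g)|\la N/\min(g,N)$, uniformly for $g\ge1$.
\item[(c)] We have $\sum_{x\in\cI}a_x^{-1/2}\la1$.
\end{enumerate}
\end{lem}

\begin{proof}
For $x\in\cI$ we have $x^2\ll a_x\ll x^d$, and $|P|$ takes each value at most $2d$ times. This gives (a) and (c). In (b) we may assume that $g$ is square-free and $g\le N^{O(1)}$, since otherwise $\cI(g)$ is empty. Modulo a prime, $P$ has at most $d$ roots, except for the finitely many primes dividing all its coefficients. So $P$ has $O(d^{\omega(g)})\la1$ roots modulo $g$, and each residue class contains at most $1+N/g$ elements of $[N]$.
\end{proof}

Call $(x,y)\in\cI^2$ a \emph{close pair} if $x\ne y$ and $\gcd(a_x,a_y)>N$. Applying (b) to the divisors $g>N$ of $a_x$, we see that
\begin{equation}\label{eq:close}
\text{each $x\in\cI$ belongs to $\la1$ close pairs.}
\end{equation}
This is essentially the observation of Pylaiev recorded in \cite[\S1]{BWX}. Define
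\[
\Gamma=\sum_{(x,y)\text{ close}}\frac1{\sqrt{uv}},\qquad\text{where }\frac{a_x}{a_y}=\frac uv\text{ in lowest terms.}
\]

\begin{lem}\label{lem:gamma}
We have $\Gamma\la N^{1/2}$.
\end{lem}

\begin{proof}
Changing the sign of $P$ if necessary, write $P(x)=cx^d+c'x^{d-1}+\cdots$ with $c>0$. Put $X=dcx+c'$ and $Y=dcy+c'$. This substitution removes the second coefficient: $P(x)$ is a fixed positive multiple of $Q(X)$, for a polynomial $Q(X)=X^d+O(X^{d-2})$.

By symmetry it suffices to sum over close pairs with $y<x$. Both $a_x$ and $a_y$ exceed $N$, so $x$ and $y$ are large. Hence $X\asymp x$, $Y\asymp y$ and $u>v$.

Fix $u$ and $v$, and let $\theta=(v/u)^{1/d}<1$. This number is irrational, because $u>1$ is square-free and coprime to $v$. A pair with $a_x/a_y=u/v$ satisfies $Q(Y)=\theta^dQ(X)$, so $\theta=(Y/X)(1+O(Y^{-2}))$. Therefore
\[
\frac YX\asymp\theta,\qquad\Bigl|\frac YX-\theta\Bigr|\ll\frac1{XY}\ll\frac1{\theta X^2}.
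\]
Distinct fractions with denominators in $[T,2T)$ differ by at least $1/(4T^2)$. Thus, for $X\in[T,2T)$, the ratio $t=Y/X$ takes $O(1/\theta)$ values. Each value comes from at most $d$ pairs, since $X$ is a root of $Q(tX)-\theta^dQ(X)$, whose leading coefficient $t^d-\theta^d$ is non-zero. Summing over dyadic $T\ll N$, we find that the pairs with given $u$ and $v$ satisfy $\sum y/x\ll\log N$.

Now sum over all close pairs with $y<x$. By the Cauchy--Schwarz inequality, the last bound and \eqref{eq:close},
\[
\Gamma^2\ll\Bigl(\sum_{(x,y)}\frac1{uv}\cdot\frac yx\Bigr)\Bigl(\sum_{(x,y)}\frac xy\Bigr)
\la\Bigl(\sum_{u,v\le N^{O(1)}}\frac{\log N}{uv}\Bigr)\Bigl(\sum_{y\le N}\frac Ny\Bigr)\la N.\qedhere
\]
\end{proof}

The rest of the argument is combinatorial. The next two lemmas and the proposition, like \eqref{eq:close}, hold for any set $\cI\subseteq[N]$ and any positive integers $(a_x)_{x\in\cI}$ satisfying (a)--(c).

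\begin{defn}
A tuple $(x_1,\dots,x_k)\in\cI^k$ is \emph{$m$-linked} if $a_{x_i}\mid m\prod_{j\ne i}a_{x_j}$ for every $i$. It is \emph{linked} if it is $1$-linked.
\end{defn}

Deleting $x_1$ from an $m$-linked tuple leaves an $ma_{x_1}$-linked tuple. We shall also use the fact that any divisor of a product $b_1\cdots b_k$ can be written as $g_1\cdots g_k$ with $g_i\mid b_i$.

\begin{lem}\label{lem:sqrt}
Let $k\ge0$, $1\le m\le N^{O(1)}$ and $A_1,\dots,A_k\subseteq\cI$. The number of $m$-linked tuples in $A_1\times\dots\times A_k$ is $\la\prod_i|A_i|^{1/2}$.
\end{lem}

\begin{proof}
We induct on $k$. For $k=0$ there is only the empty tuple. For $k\ge1$, an $m$-linked tuple gives a factorisation $a_{x_1}=g_1\cdots g_k$ with $g_1\mid m$ and $x_j\in A_j(g_j)$ for $j\ge2$. By the inductive hypothesis, applied with $ma_{x_1}$ in place of $m$, the number of tuples is
\[
\la\sum_{x_1\in A_1}\ \sum_{\substack{g_1\cdots g_k=a_{x_1}\\ g_1\mid m}}\ \prod_{j\ge2}|A_j(g_j)|^{1/2}.
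\]
This double sum has $\la|A_1|$ terms. By (a), each $(g_1,\dots,g_k)$ occurs in it $\la1$ times. So the sum of the squares of the terms is
\[
\la\tau(m)\prod_{j\ge2}\sum_{g\ge1}|A_j(g)|=\tau(m)\prod_{j\ge2}\sum_{x\in A_j}\tau(a_x)\la\prod_{j\ge2}|A_j|.
\]
The Cauchy--Schwarz inequality completes the induction.
\end{proof}

\begin{lem}\label{lem:divisible}
Let $k\ge0$ and $1\le m,q\le N^{O(1)}$. The number of $m$-linked tuples in $\cI^k$ with $q\mid a_{x_1}\cdots a_{x_k}$ is $\la N^{k/2}\min(q,N)^{-1/2}$. The number of these that also satisfy $\gcd(q,a_{x_i})\le N$ for all $i$ is $\la N^{k/2}q^{-1/2}$.
\end{lem}

\begin{proof}
Each such tuple lies in $\cI(g_1)\times\dots\times\cI(g_k)$ for one of the $\la1$ factorisations $q=g_1\cdots g_k$. By Lemma~\ref{lem:sqrt} and (b), one factorisation accounts for
\[
\la N^{k/2}\Bigl(\prod_i\min(g_i,N)\Bigr)^{-1/2}
\]
tuples. The product equals $q$ if every $g_i\le N$, which is forced in the second assertion. Otherwise it is at least $N$.
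\end{proof}

\begin{prop}\label{prop:main}
For $k\ge1$, the number of linked tuples in $\cI^k$ that are not pairings is
\[
\la N^{(k-1)/2}+N^{(k-2)/2}\,\Gamma.
\]
\end{prop}

\begin{proof}
If a tuple is not a pairing and none of its elements occurs exactly once, then it has at most $(k-1)/2$ distinct elements. There are $O(N^{(k-1)/2})$ such tuples. By symmetry, it remains to count linked tuples with $x_1\notin\{x_2,\dots,x_k\}$.

\medskip
\noindent\textbf{Case 1: no pair $(x_1,x_j)$ is close.}
Then $\gcd(a_{x_1},a_{x_j})\le N$ for all $j\ge2$. Fix $x_1$ and apply the second assertion of Lemma~\ref{lem:divisible} to $(x_2,\dots,x_k)$, with $m=q=a_{x_1}$. By (c), the total is
\[
\la N^{(k-1)/2}\sum_{x_1\in\cI}a_{x_1}^{-1/2}\la N^{(k-1)/2}.
\]

\noindent\textbf{Case 2: some pair, say $(x_1,x_2)$, is close.}
Fix this pair and write $a_{x_1}/a_{x_2}=u/v$ in lowest terms. Let $\Pi=\prod_{j\ge3}a_{x_j}$. Since the tuple is linked, $u\mid v\Pi$ and $v\mid u\Pi$, so $uv\mid\Pi$. Apply the first assertion of Lemma~\ref{lem:divisible} to $(x_3,\dots,x_k)$, with $m=a_{x_1}a_{x_2}$ and $q=uv$. By \eqref{eq:close}, the total is
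\[
\la N^{(k-2)/2}\sum_{(x_1,x_2)\text{ close}}\Bigl(\frac1{\sqrt{uv}}+\frac1{\sqrt N}\Bigr)\la N^{(k-2)/2}\,\Gamma+N^{(k-1)/2}.\qedhere
\]
\end{proof}

If square-free positive integers have a square product, then each of them divides the product of the others. So the tuples in Theorem~\ref{thm:count} are linked, and the theorem follows from Proposition~\ref{prop:main} and Lemmas~\ref{lem:basic} and~\ref{lem:gamma}.\qed

\section{The Goldbach problem for Steinhaus random multiplicative functions}\label{sec:steinhaus}

\subsection{Overview}

From now on we take
\[
\cI=\{n:1\le n<N/2\},\qquad r(n)=\prod_{p\mid n,\ p\nmid N}p,\qquad a_n=r(n)\,r(N-n).
\]
A prime dividing both $n$ and $N-n$ divides $N$, so $a_n$ is square-free.

The \emph{list} of a tuple $(n_1,\dots,n_k)\in\cI^k$ consists of the $2k$ entries $n_1,N-n_1,\dots,n_k,N-n_k$. A prime is \emph{private} to an entry if it divides that entry and no other. If $p$ is private to $b$ and we condition on the values of $f$ at all other primes, then $f(b)$ is uniform on $\T$, while $f$ is fixed at the other entries. Hence
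\begin{equation}\label{eq:private}
\text{$f(b)$ is uniform and independent of the vector of values at the other entries.}
\end{equation}
Conditioning of this kind is used in \cite{Pyl} to control the tail of the Fourier series of $F$. The following proposition lets us apply it to every moment, with no expansion of $G$.

\begin{prop}\label{prop:goldbach}
Let $k\ge1$.
\begin{enumerate}
\item[(i)] Apart from pairings, there are $o(N^{k/2})$ tuples in $\cI^k$ whose list has no entry with a private prime.
\item[(ii)] For all but $\la N^{k-1}$ tuples in $\cI^k$, every entry of the list has a private prime.
\end{enumerate}
\end{prop}

\subsection{Reduction of Theorem~\ref{thm:steinhaus} to counting estimates}

We first treat sums in one variable, following \cite{Pyl}. Harper \cite[Theorem~1]{Har} proved that a Steinhaus RMF satisfies
\begin{equation}\label{eq:harper}
\EE\Bigl|\sum_{n\le N}f(n)\Bigr|\ll\frac{\sqrt N}{(\log\log N)^{1/4}}.
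\end{equation}

\begin{lem}\label{lem:one}
If $h:\T\to\R$ is a bounded Borel function of mean zero, then
\[
\EE\Bigl|\sum_{n<N}h(f(n))\Bigr|=o(\sqrt N).
\]
\end{lem}

\begin{proof}
Fix $\eta>0$ and write $h=h_1+h_2$, where $h_1$ is a symmetric partial sum of the Fourier series of $h$ and $\|h_2\|_2\le\eta$. For $j\ne0$ the function $f^j$ is again a Steinhaus RMF, so $h_1$ contributes $o(\sqrt N)$ by \eqref{eq:harper}.

The function $h_2$ is real, bounded and of mean zero. If $n,m\ge2$ are not powers of a common integer, then $\EE f(n)^if(m)^j=0$ for all integers $(i,j)\ne(0,0)$. Thus $(f(n),f(m))$ is uniform on $\T^2$, and $\EE\,h_2(f(n))h_2(f(m))=0$. If $n,m\in[2,N)$ are distinct powers of a common integer, that integer is at most $\sqrt N$, so there are $O(\sqrt N\log^2N)$ such pairs. Hence
\[
\EE\Bigl(\sum_{2\le n<N}h_2(f(n))\Bigr)^2\le\eta^2N+O_\eta(\sqrt N\log^2N).
\]
Let $N\to\infty$ and then $\eta\to0$.
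\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:steinhaus}]
By \eqref{eq:private} and Proposition~\ref{prop:goldbach}(ii) with $k=1$, the pair $(f(n),f(N-n))$ is uniform on $\T^2$ for all but $\la1$ values of $n<N$. A bounded change to $F$ on a null set therefore changes the sum by $\la1$ almost surely, and we may assume that $F$ is Borel. Put
\begin{align*}
h(z)&=\EE F(z,V)+\EE F(U,z)-2\,\EE F(U,V),\\
H(z,w)&=G(z,w)+G(w,z),\qquad Z_n=H(f(n),f(N-n)).
\end{align*}
Then $H$ has mean zero in each variable when the other is fixed, $\EE H(U,V)^2=2C$, and
\[
\sum_{n<N}F(f(n),f(N-n))-N\,\EE F(U,V)=\sum_{n\in\cI}Z_n+\sum_{n<N}h(f(n))+O(1).
\]
By Lemma~\ref{lem:one}, it suffices to show that $N^{-1/2}\sum_{n\in\cI}Z_n\xrightarrow{d}\mathcal N(0,C)$.

By \eqref{eq:private}, $\EE Z_{n_1}\cdots Z_{n_k}=0$ as soon as one entry of the list has a private prime. The $Z_n$ are bounded, so by Proposition~\ref{prop:goldbach}(i) the tuples other than pairings contribute $o(N^{k/2})$ to $\EE(\sum_nZ_n)^k$. There are no pairings when $k$ is odd. When $k=2\ell$, they contribute
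\[
(k-1)!!\sum_{\substack{n_1,\dots,n_\ell\in\cI\\\text{distinct}}}\EE Z_{n_1}^2\cdots Z_{n_\ell}^2.
\]
By \eqref{eq:private} and Proposition~\ref{prop:goldbach}(ii), all but $o(N^\ell)$ of these terms involve $2\ell$ independent uniform values of $f$, and so equal $(2C)^\ell$. Since $|\cI|\sim N/2$, in both cases the $k$th moment is $c_k(CN)^{k/2}+o(N^{k/2})$. The method of moments finishes the proof.
\end{proof}

\subsection{Counting estimates}

\begin{proof}[Proof of Proposition~\ref{prop:goldbach}]
If $n<N$ and $r(n)=q$, then $q<N$ and every prime factor of $n$ divides $qN$. Rankin's trick, which weights each such $n$ by $(N/n)^\ep\ge1$, gives
\begin{equation}\label{eq:rankin}
\#\{n<N:r(n)=q\}\le N^\ep\prod_{p\mid qN}(1-p^{-\ep})^{-1}\le N^\ep(1-2^{-\ep})^{-\omega(qN)}\ll_\ep N^{2\ep}.
\end{equation}

For (ii), suppose by symmetry that $b\in\{n_1,N-n_1\}$ has no private prime. Then $r(b)\mid a_{n_2}\cdots a_{n_k}$. By the divisor bound and \eqref{eq:rankin}, there are $\la1$ choices of $n_1$ once $n_2,\dots,n_k$ are given.

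For (i), note that if a tuple is not linked, then some prime divides exactly one of the square-free numbers $a_{n_i}$. This prime is private to $n_i$ or to $N-n_i$. By Proposition~\ref{prop:main}, it is therefore enough to verify (a)--(c) and to prove that $\Gamma\la N^{20/21}$.

\medskip
\noindent\textbf{Step 1: properties (a)--(c).}
We have $a_n\le N^2$ and $r(n)\mid a_n$, so (a) follows from \eqref{eq:rankin} and the divisor bound. Property (b) holds as before, because $n(N-n)$ has at most $2^{\omega(g)}$ roots modulo a square-free $g$. For (c), the inequality of arithmetic and geometric means and \eqref{eq:rankin} give
\[
\sum_{n\in\cI}a_n^{-1/2}\le\sum_{n<N}\frac1{r(n)}\la\sum_{q<N}\frac1q\la1.
\]

\noindent\textbf{Step 2: the sum $\Gamma$.}
Let $L=N^{1/21}$. By \eqref{eq:rankin}, only $\la N/L$ indices $n$ have $r(n)<N/L$ or $r(N-n)<N/L$. By \eqref{eq:close}, the close pairs containing such an index contribute $\la N/L$ to $\Gamma$, and so do the close pairs with $uv>L^2$.

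For any other close pair $(n,m)$ we have $n(N-n)=sa_n$ and $m(N-m)=ta_m$ with positive integers $s,t\le L^2$. So the ratio
\[
\rho=\frac{n(N-n)}{m(N-m)}=\frac{su}{tv}
\]
takes $\la L^6$ values. Also $\rho\ne1$, since $n$ and $m$ are distinct and less than $N/2$.

For fixed $\rho$ we use Jarn\'ik's argument \cite{Jar}. The point $(N-2m,N-2n)\in[N]^2$ lies on the graph of $\phi(y)=\sqrt{\rho y^2+(1-\rho)N^2}$, taken over the interval where $y$ and $\phi(y)$ are positive. This function is increasing, and $\phi''=\rho(1-\rho)N^2/\phi^3$ has constant non-zero sign. Hence the differences between consecutive such points are distinct vectors $(i,j)$ of positive integers, and $\sum(i+j)\le2N$. At most $N^{2/3}$ of them have $i+j\le N^{1/3}$, and at most $2N^{2/3}$ do not. So each $\rho$ comes from $O(N^{2/3})$ pairs, and
\[
\Gamma\la N/L+L^6N^{2/3}\ll N^{20/21}.\qedhere
\]
\end{proof}

\section{A note on the Goldbach problem in the Rademacher model}\label{sec:rademacher}

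\begin{proof}[Proof of Theorem~\ref{thm:rademacher}]
Let $\cJ$ be the set of $n\in\cI$ for which $n$ and $N-n$ are square-free, and put $Z_n=f(n)f(N-n)$. Then
\[
S(N)=2|\cJ|+O(1),\qquad\sum_{n<N}f(n)f(N-n)=2\sum_{n\in\cJ}Z_n+O(1).
\]
A union bound, as in \cite{Tia}, gives $S(N)\ge N-1-2N\sum_pp^{-2}$. Since $\sum_pp^{-2}<\frac12$, we have $|\cJ|\gg N$.

For $(n_1,\dots,n_k)\in\cJ^k$, the product $Z_{n_1}\cdots Z_{n_k}$ equals $1$ if the tuple is a pairing. If an entry of the list has a private prime $p$, then the product changes sign with $f(p)$, and so has mean zero. Proposition~\ref{prop:goldbach}(i) now gives
\[
\EE\Bigl(\sum_{n\in\cJ}Z_n\Bigr)^k=c_k|\cJ|^{k/2}+o(N^{k/2}).
\]
Thus $|\cJ|^{-1/2}\sum_{n\in\cJ}Z_n\xrightarrow{d}\mathcal N(0,1)$, and the theorem follows.
\end{proof}

\end{document}
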